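# Sharp error laws for line-of-sight MIMO with randomly oriented arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natarajan, Hong and Viterbo studied line-of-sight (LoS) channels with two transmit antennas and a randomly rotated receive array. They proved a lower bound with prefactor $\mathrm{SNR}^{-3}$ on the error probability of planar arrays, and an upper bound on the worst-case correlation of the tetrahedral array. We replace both bounds by exact results. For every planar array we find the asymptotic pairwise error probability, including its constant. For spatial multiplexing the diversity order is $3/2$, $5/4$ or $1$, depending on the array. We compute the worst-case correlation of the regular tetrahedron in closed form and prove that this array is minimax optimal among all four-antenna arrays. Finally, we treat any number of transmit antennas with exact spherical wavefronts. For almost every planar array with at least seven antennas, the error probability is either of exact order $\mathrm{SNR}^{-3/2}$ or exponentially small, and a reflection symmetry of the code decides which.

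## 1. Setting and previous results

Write $\rho$ for the SNR, $\lambda$ for the wavelength, $R$ for the distance between the terminals, and $Q$ for the Gaussian tail function. The receive array consists of $n\ge2$ distinct points $p_1,\dots,p_n\in\mathbb R^3$ with centroid $0$. It undergoes a uniformly random rotation. We write $f\sim g$ if $f/g\to1$.

We first recall the model of [1]. There are two transmit antennas with spacing $d_t$ and tilt $\beta$, where $|\beta|<\pi/2$. Put
$$
\kappa_0=\frac{2\pi d_t}{R\lambda},\qquad \kappa=\kappa_0\cos\beta,\qquad 
\mu(v)=\Big|\frac1n\sum_{m=1}^n e^{i\kappa\,p_m\cdot v}\Big|,\qquad \mu^*=\max_{v\in S^2}\mu(v).
$$
The correlation of the two channel columns is $\mu(v)$, with $v$ uniform on the unit sphere $S^2$. Their relative phase $\Theta$ is uniform on $[-\pi,\pi]$ and independent of the other variables.

For a codeword difference $\Delta X\ne0$ with rows $\delta_1,\delta_2$, put
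$$
A=\|\delta_1\|^2+\|\delta_2\|^2,\qquad B=|\langle\delta_1,\delta_2\rangle|,\qquad d=A-2B\ge0 .
$$
The average pairwise error probability is
$$
P(\rho)=\mathbb E\,Q\Big(\sqrt{\tfrac12nd\rho+nB\rho W}\Big),\qquad W=1-\mu(v)\cos\Theta. \tag{1}
$$
If $B=0$, the geometry plays no role. Spatial multiplexing always has a difference with $d=0$.

To my knowledge, the best previous results on this problem are those of [1]:

* **Planar arrays** [1, Theorem 1]. At high SNR, $P(\rho)\ge \mathrm{const}\cdot\rho^{-3}e^{-nd\rho/4}$. No matching upper bound is given.
* **The regular tetrahedron** [1, Theorem 2]. Let $d_r$ be the edge length and $\eta=\pi/(\kappa d_r)$. For $\eta\ge1$,
$$\mu^*\le\tfrac12\Big(1+\cos\frac{\pi}{2\sqrt2\,\eta}\Big).$$
The exact value is described there as difficult to obtain, and is computed only numerically.
* **Signalling with more than two transmit antennas** is left open.

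Related work designs arrays for robustness to range [2], for prescribed deployments [3], or with reconfigurable positions [4, 5]. Its concern is capacity or channel orthogonality, whereas ours is error probability under uncontrolled rotations.

## 2. New results

### 2.1 The exact law for every planar array

Suppose the array spans a subspace of dimension $e\in\{1,2\}$, which we identify with $\mathbb R^e$. Define
$$
\Sigma=\frac1n\sum_m p_mp_m^{\mathsf T},\qquad 
\Lambda=\{u\in\mathbb R^e:\ \kappa(p_m-p_l)\cdot u\in2\pi\mathbb Z\ \text{ for all }m,l\}.
$$
The matrix $\Sigma$ is positive definite. The set $\Lambda$ is a discrete group, whose nonzero points are the grating lobes.

**Theorem 1.** *In model (1), let $B>0$. As $\rho\to\infty$,*
$$
P(\rho)\sim K\Big(\frac{4}{nB\rho}\Big)^{\gamma}(\log\rho)^j\times
\begin{cases}
\dfrac{\Gamma(\gamma+\frac12)}{2\sqrt\pi},& d=0,\\[3mm]
\dfrac{\Gamma(\gamma+1)}{\sqrt{\pi nd\rho}}\;e^{-nd\rho/4},& d>0.
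\end{cases}\tag{2}
$$
*For fixed $\beta$ we have $j=0$, and there are three cases.*

*(i) If $e=2$ and $\Lambda$ misses the unit circle, then*
$$\gamma=\tfrac32,\qquad K=\frac1{3\pi\kappa^2\sqrt{\det\Sigma}}\sum_{u\in\Lambda,\ |u|<1}(1-|u|^2)^{-1/2}.$$

*(ii) If $e=2$ and $\Lambda$ meets the unit circle, then*
$$\gamma=\tfrac54,\qquad K=\frac{\sqrt2}{5\pi\kappa^{3/2}\sqrt{\det\Sigma}}\sum_{u\in\Lambda,\ |u|=1}(u^{\mathsf T}\Sigma^{-1}u)^{-1/4}.$$

*(iii) If $e=1$, then $\gamma=1$ and $K=N/(4\kappa\sqrt\Sigma)$. Here $N$ counts the points of $\Lambda\cap[-1,1]$, with endpoints given weight $\frac12$.*

*For a random transmit orientation we have the following.*

*(iv) If $e=2$ and $\sin\beta$ is independent and uniform on $[-1,1]$, then (2) holds with $j=1$, $\gamma=\frac32$ and $K=(6\pi\kappa_0^2\sqrt{\det\Sigma})^{-1}$.*

*Finally, put $c_*=\max\{1,\kappa_0\max_m|p_m|\}$. For every planar array, every $\beta$ and every $\rho\ge1/(nB)$,*
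$$
P(\rho)\ \ge\ \frac{Q\big(\sqrt{(1+nd\rho)/2}\big)}{3\pi c_*^2\,(nB\rho)^{3/2}}. \tag{3}
$$

For a given non-collinear array, case (i) holds for all $\kappa$ outside a discrete set. So the prefactor $\rho^{-3}$ of [1] improves to $\rho^{-3/2}$ when $d=0$ and to $\rho^{-2}$ when $d>0$. Both powers are best possible.

### 2.2 The exact correlation and optimality of the tetrahedron

**Theorem 2.**

*(a) For the regular tetrahedron and every $\eta\ge1/\sqrt6$,*
$$
\mu^*=\frac12\sqrt{1+3\cos^2\frac{\pi}{\sqrt6\,\eta}} .
$$

*(b) Let $0<\kappa_1\le\kappa_2$ and $L=\kappa_2/\kappa_1$. Every four-antenna array, of any shape and size, satisfies*
$$
\max_{\kappa_1\le\kappa\le\kappa_2}\mu^*\ \ge\ \frac12\sqrt{1+3\cos^2\frac{\pi}{1+L}} .
$$
*The regular tetrahedron with edge $d_r=\sqrt6\,\pi/(\kappa_1+\kappa_2)$ attains equality.*

*(c) In model (1), every four-antenna array satisfies $\lim_{\rho\to\infty}-\rho^{-1}\log P(\rho)=A-2B\mu^*$. Hence the tetrahedron in (b) maximises the worst-case error exponent over $[\kappa_1,\kappa_2]$, simultaneously for all codes.*

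Part (a) covers the whole range down to $\eta=1/\sqrt6$, where $\mu^*$ first returns to $1$. At $\eta=1$ it gives $\mu^*\approx0.557$, against the bound $0.722$ of [1].

For spatial multiplexing with 4-QAM and unit total power, the smallest pairwise exponent is $\min\{1,2-2\mu^*\}$. At $\eta=1$ this is approximately $0.885$, against the guarantee $0.556$ of [1]. At $\eta=\sqrt{2/3}$ we have $\mu^*=\frac12$, and the exponent equals that of an orthogonal channel.

### 2.3 Any number of transmit antennas, with exact distances

We now drop the distance approximation and the independent-phase assumption behind (1).

Let $x_1,\dots,x_{n_t}\in\mathbb R^3$ be any distinct transmit positions with centroid $0$. Assume $R>\max_j|x_j|+\max_m|p_m|$. Both arrays undergo independent uniform rotations. In the transmitter's frame the receive antennas are then at
$$y_m=y_0+Up_m,$$
where $y_0$ is uniform on the sphere of radius $R$, and $U$ is independent and uniform on $SO(3)$. The channel is
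$$
H_{mj}=g(|y_m-x_j|),\qquad g(r)=r^{-\alpha}e^{2\pi ir/\lambda},\qquad \alpha\in\{0,1\}.
$$
The case $\alpha=0$ is the channel simulated in [1]. The case $\alpha=1$ includes free-space path loss.

Let $\Delta X\ne0$ have rows $\delta_1,\dots,\delta_{n_t}$, and call $x_j$ *active* if $\delta_j\ne0$. Put
$$
f(y)=\sum_{j\text{ active}}g(|y-x_j|)\,\delta_j,\qquad \Phi=\|H\Delta X\|_F^2=\sum_{m=1}^n\|f(y_m)\|^2 .
$$
The pairwise error probability is $P_{\rm ex}(\rho)=\mathbb E\,Q(\sqrt{\rho\Phi/2})$.

Call a plane $\Pi$ a **mirror** of $\Delta X$ if reflection in $\Pi$ sends each active $x_j$ to an antenna $x_l$ with $\delta_l=-\delta_j$. A mirror contains no active antenna and is the perpendicular bisector of two of them. So there are finitely many mirrors.

Below, "almost every array" refers to Lebesgue measure on $(\mathbb R^2)^n$ or $(\mathbb R^3)^n$, before the centroid is translated to $0$.

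**Theorem 3.** *Fix the transmit array, $\lambda$, $\alpha$ and $\Delta X$. In each statement, $c>0$ is a constant independent of $\rho$.*

*(a) If $\Delta X$ has a mirror, then every planar receive array satisfies $P_{\rm ex}(\rho)\ge c\rho^{-3/2}$ for $\rho\ge1$.*

*(b) Let $n\ge7$. For almost every planar receive array and every admissible $R$,*
$$
P_{\rm ex}(\rho)\sim C\rho^{-3/2}\ \text{ if }\Delta X\text{ has a mirror},\qquad P_{\rm ex}(\rho)\le e^{-c\rho}\ \text{ otherwise}.
$$
*The constant $C\in(0,\infty)$ is given by (8) below.*

*(c) Let $n\ge7$. For almost every receive array in $\mathbb R^3$ and every admissible $R$, we have $P_{\rm ex}(\rho)\le e^{-c\rho}$.*

The threshold $7$ does not depend on $n_t$.

For a finite code $\mathcal C$, the maximum-likelihood error probability lies between $|\mathcal C|^{-1}$ and $|\mathcal C|$ times the largest pairwise error probability. Spatial multiplexing always has a difference with a mirror, obtained by swapping two distinct symbols between two antennas. Therefore, **for every $n_t\ge2$, spatial multiplexing has diversity order at most $3/2$ with every planar receiver, and exactly $3/2$ with almost every planar receiver having at least seven antennas.**

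## 3. Proof of Theorem 1

The first lemma is a form of the standard passage from small-ball probabilities to error rates; compare Wang and Giannakis [6].

**Lemma 1.** *Let $W\ge0$ satisfy $F(w):=\Pr(W\le w)\sim K(2w)^\gamma(\log\frac1w)^j$ as $w\downarrow0$, where $K,\gamma>0$ and $j\in\{0,1\}$. For $a\ge0$ and $b>0$,*
$$
\mathbb E\,Q(\sqrt{a\rho+b\rho W})\sim K\Big(\frac4{b\rho}\Big)^\gamma(\log\rho)^j\times
\begin{cases}\Gamma(\gamma+\frac12)/(2\sqrt\pi),&a=0,\\ \Gamma(\gamma+1)\,e^{-a\rho/2}/\sqrt{2\pi a\rho},&a>0.\end{cases}
$$

*Proof.* We have $Q(\sqrt t)=\int_t^\infty e^{-x/2}(2\sqrt{2\pi x})^{-1}dx$. By Fubini's theorem, the expectation equals
$$
e^{-a\rho/2}\int_0^\infty F\Big(\frac{x}{b\rho}\Big)\frac{e^{-x/2}}{2\sqrt{2\pi(a\rho+x)}}\,dx .
$$
The function $\rho^\gamma(\log\rho)^{-j}F(x/(b\rho))$ tends to $K(2x/b)^\gamma$. For $\rho\ge3$ it is at most a constant times $x^\gamma(1+|\log x|)$. Apply dominated convergence, after taking out the factor $(a\rho)^{-1/2}$ if $a>0$. The remaining integrals are $\int_0^\infty x^{s-1}e^{-x/2}dx=2^s\Gamma(s)$, with $s=\gamma+\frac12$ and $s=\gamma+1$ respectively. ∎

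We apply Lemma 1 with $a=nd/2$ and $b=nB$. It remains to find $\Pr(2W\le\varepsilon^2)$ as $\varepsilon\downarrow0$.

**Localisation.** Let $u$ be the projection of $v$ onto the span of the array. Then $\mu$ depends only on $u$. If $e=1$, then $u$ is uniform on $[-1,1]$. If $e=2$, its density is
$$
\frac1{2\pi\sqrt{1-|u|^2}},\qquad |u|<1. \tag{4}
$$
We have $W=0$ exactly when $\Theta=0$ and $u\in\Lambda$. Thus $W$ has finitely many zeros on the compact set $\{|u|\le1\}\times[-\pi,\pi]$, and it is bounded away from $0$ outside any neighbourhood of them.

For $u_0\in\Lambda$, periodicity and $\sum p_m=0$ give
$$\mu(u_0+h)=\mu(h)=1-\tfrac12\kappa^2h^{\mathsf T}\Sigma h+O(|h|^3).$$
Hence, near $(u_0,0)$,
$$
2W=(1+o(1))\,q(h,\Theta),\qquad q(h,\Theta)=\kappa^2h^{\mathsf T}\Sigma h+\Theta^2 .
$$
Near each zero, the event $\{2W\le\varepsilon^2\}$ therefore lies between two ellipsoids $\{q\le(1\pm o(1))\varepsilon^2\}$. It suffices to compute the probability of $\{q\le\varepsilon^2\}$ and sum over the zeros.

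**Case (i).** The ellipsoid has volume $4\pi\varepsilon^3/(3\kappa^2\sqrt{\det\Sigma})$. The density of $(u,\Theta)$ is continuous at $(u_0,0)$, with value $(4\pi^2\sqrt{1-|u_0|^2})^{-1}$. Multiplying and summing gives $\Pr(2W\le\varepsilon^2)\sim K\varepsilon^3$.

**Case (ii).** The interior zeros contribute $O(\varepsilon^3)$. Let $|u_0|=1$, and let $u_1$ be a unit vector orthogonal to $u_0$. Near $u_0$ use the coordinate
$$
\hat h=-\tfrac12(1-|u|^2)\,u_0+(u\cdot u_1)\,u_1 .
$$
Then $\hat h=h+O(|h|^2)$, so $2W=(1+o(1))q(\hat h,\Theta)$. By (4), the density of $(\hat h,\Theta)$ is
$$(1+o(1))\,(4\pi^2)^{-1}(-2u_0\cdot\hat h)^{-1/2}$$
on the half-space $u_0\cdot\hat h<0$, and it is zero on the other side.

Substitute $(\kappa\Sigma^{1/2}\hat h,\Theta)=\varepsilon\xi$, so that $\xi$ ranges over the unit ball of $\mathbb R^3$. Rotate coordinates so that $-u_0\cdot\hat h=\varepsilon\kappa^{-1}|\Sigma^{-1/2}u_0|\,\xi_1$. The contribution of $u_0$ is then asymptotic to
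$$
\frac1{4\pi^2}\cdot\frac{\varepsilon^3}{\kappa^2\sqrt{\det\Sigma}}\cdot\Big(\frac{2\varepsilon|\Sigma^{-1/2}u_0|}{\kappa}\Big)^{-1/2}\int_0^1\frac{\pi(1-t^2)}{\sqrt t}\,dt .
$$
The integral equals $8\pi/5$. Summing over $u_0$ gives $K\varepsilon^{5/2}$.

**Case (iii).** The density of $(u,\Theta)$ is $1/(4\pi)$, and each ellipse has area $\pi\varepsilon^2/(\kappa\sqrt\Sigma)$. At $u_0=\pm1$ only half of the ellipse lies in the domain. The total is $K\varepsilon^2$.

**Case (iv).** Replace $(u,\kappa)$ by $(z,\kappa_0)$, where $z=u\cos\beta$. The variable $s=\cos\beta$ has density $s/\sqrt{1-s^2}$ on $(0,1)$. By (4), the density of $z$ at a point with $|z|=r$ is $I(r)/(2\pi)$, where
$$
I(r)=\int_r^1\frac{ds}{\sqrt{(1-s^2)(s^2-r^2)}} .
$$
Inserting the factor $s/r\ge1$ gives $I(r)\le\pi/(2r)$. So the zeros with $z\neq0$ contribute $O(\varepsilon^3)$.

As $r\downarrow0$, split the integral at $s=\frac12$ and use $(1-s^2)^{-1/2}=1+O(s^2)$ on the first part. This gives
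$$I(r)=\operatorname{arccosh}\frac1{2r}+O(1)=\log\frac1r+O(1).$$
The zero at the origin therefore contributes
$$
(1+o(1))\,\frac{\varepsilon^3\log(1/\varepsilon)}{3\pi\kappa_0^2\sqrt{\det\Sigma}} .
$$
With $\varepsilon^2=2w$ we have $\log\frac1\varepsilon\sim\frac12\log\frac1w$, which gives the stated $K$.

**The bound (3).** Let $u$ be the projection of $v$ onto a plane containing the array. Since
$$\mu\ge\frac1n\sum_m\cos(\kappa p_m\cdot u)\ge1-\tfrac12c_*^2|u|^2,$$
we have
$$W=(1-\mu)+\mu(1-\cos\Theta)\le\tfrac12(c_*^2|u|^2+\Theta^2).$$
Put $\tau=nB\rho\ge1$. The ellipsoid $c_*^2|u|^2+\Theta^2\le1/\tau$ lies in the domain of $(u,\Theta)$, where the density is at least $1/(4\pi^2)$. Its probability is therefore at least $(3\pi c_*^2\tau^{3/2})^{-1}$. On this event $\tau W\le\frac12$, and (3) follows from (1). ∎

## 4. Proof of Theorem 2

For $X\in\mathbb R^3$ put
$$E(X)=\cos X_1\cos X_2+\cos X_2\cos X_3+\cos X_3\cos X_1 .$$

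**Lemma 2.** *If $|X|=\sqrt3\,s$ with $0\le s\le\pi$, then $E(X)\le3\cos^2s$. Equality holds at $X=(s,s,s)$.*

*Proof.* First suppose $X\in[-\pi,\pi]^3$. Since $E$ is even in each variable, we may take $X_i=\sqrt{t_i}$, with $t$ in the compact set
$$\{t\in[0,\pi^2]^3:\ t_1+t_2+t_3=3s^2\}.$$
For $0<X_2<X_1<\pi$, differentiation gives
$$
\frac{\partial E}{\partial t_2}-\frac{\partial E}{\partial t_1}=\frac{\sin X_1\sin X_2}{2X_1X_2}\big(\psi(X_2)-\psi(X_1)\big), \tag{5}
$$
where
$$
\psi(x)=\frac{x(\cos x+\cos X_3)}{\sin x}=x\cot\frac x2-(1-\cos X_3)\frac{x}{\sin x}.
$$
On $(0,\pi)$, the function $x\cot(x/2)$ is strictly decreasing and $x/\sin x$ is increasing. So $\psi$ is strictly decreasing, and (5) is positive.

It follows that if $t_1>t_2$, moving both to their mean strictly increases $E$. By symmetry the same holds for any two unequal coordinates. The maximum is therefore at $t_1=t_2=t_3=s^2$.

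Now suppose $X\notin[-\pi,\pi]^3$. Reduce it to $X'=X-2\pi\ell\in[-\pi,\pi]^3$, where $\ell\in\mathbb Z^3\setminus\{0\}$. Then $E(X')=E(X)$ and $2\pi-|X|\le|X'|\le|X|$. Hence $s'=|X'|/\sqrt3$ satisfies
$$\pi-s\le\frac{2\pi}{\sqrt3}-s\le s'\le s\le\pi .$$
Thus $\cos^2s'\le\cos^2s$, and the first case applied to $X'$ finishes the proof. ∎

**Part (a).** Take the vertices to be $d_r/(2\sqrt2)$ times
$$(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1),$$
and put $X=\kappa d_rv/\sqrt2$. Expanding the exponentials gives the familiar nearest-neighbour structure factor of the diamond lattice:
$$
\frac14\sum_me^{i\kappa p_m\cdot v}=\prod_{l=1}^3\cos\frac{X_l}2-i\prod_{l=1}^3\sin\frac{X_l}2 .
$$
Therefore
$$
\mu^2=\frac{\prod_l(1+\cos X_l)+\prod_l(1-\cos X_l)}8=\frac{1+E(X)}4 .
$$
As $v$ ranges over $S^2$, the vector $X$ ranges over the sphere of radius $\sqrt3\,s$, where
$$s=\frac{\kappa d_r}{\sqrt6}=\frac{\pi}{\sqrt6\,\eta}\le\pi.$$
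Lemma 2 gives (a).

**Part (b).** Take any four antennas. Let $v$ be a unit normal to a plane containing three of them, and let $h\ge0$ be the distance of the fourth from that plane. Then
$$
\mu(v)^2=\frac{|3+e^{i\kappa h}|^2}{16}=\frac{1+3\cos^2(\kappa h/2)}4 .
$$
Put $s_0=\pi/(1+L)\le\pi/2$. Suppose that $|\cos(\kappa h/2)|<\cos s_0$ for all $\kappa\in[\kappa_1,\kappa_2]$. Then, for some integer $k\ge0$,
$$[\kappa_1h/2,\ \kappa_2h/2]\subset\big(k\pi+s_0,\ (k+1)\pi-s_0\big).$$
Comparing the ratios of the endpoints gives
$$
L<\frac{(k+1)\pi-s_0}{k\pi+s_0}\le\frac{\pi-s_0}{s_0}=L,
$$
a contradiction. This proves the lower bound.

For the stated tetrahedron, $s=\pi\kappa/(\kappa_1+\kappa_2)$ ranges over $[s_0,\pi-s_0]$. Part (a) then gives equality.

**Part (c).** For $n=4$, equation (1) reads
$$P=\mathbb E\,Q\big(\sqrt{2\rho(A-2B\mu\cos\Theta)}\big).$$
The bound $Q(x)\le e^{-x^2/2}$ gives $P\le e^{-\rho(A-2B\mu^*)}$. Conversely, for each $\varepsilon>0$ the event $\{\mu\cos\Theta>\mu^*-\varepsilon\}$ has a positive probability that does not depend on $\rho$. Restrict to this event, use $\log Q(x)\sim-x^2/2$, and let $\varepsilon\downarrow0$. ∎

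## 5. Proof of Theorem 3

We first show that $f$ vanishes on a plane only if that plane is a mirror. We then show that seven generic antennas detect this in every position of the array. Finally we expand $\Phi$ around its zeros.

### 5.1 Planes on which $f$ vanishes

The link between nodal planes and odd point sources is familiar from the method of images. It also appears in the work of Agranovsky and Quinto [7] on stationary sets of the wave equation. We need a single-frequency version that covers $\alpha=0$ as well.

**Lemma 3.** *Let $G$ be holomorphic on $\mathbb C\setminus\{0\}$ and not even. Let $(a_j,h_j)\in\mathbb R^2\times[0,\infty)$ be finitely many distinct pairs. Then the functions*
$$w\mapsto G\Big(\sqrt{|w-a_j|^2+h_j^2}\Big)$$
*are linearly independent on every nonempty open subset of $\mathbb R^2$ on which they are defined.*

*Proof.* Suppose a combination with coefficients $b_j$ vanishes on such a set. Choose a unit vector $\sigma$ such that distinct points $a_j$ have distinct projections $a_j\cdot\sigma$. Choose a line $w_0+t\sigma$ that meets the set and misses every $a_j$. On this line,
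$$
r_j(t)^2:=|w_0+t\sigma-a_j|^2+h_j^2=(t-z_j)(t-\bar z_j),\qquad \operatorname{Im}z_j>0 .
$$
The $z_j$ are distinct. Different $a_j$ give different real parts, while equal $a_j$ with different $h_j$ give different imaginary parts.

The identity $\sum_lb_lG(r_l(t))=0$ holds on a real interval. Continue it analytically along a loop that avoids all the points $z_l,\bar z_l$, winds once around $z_j$, and does not wind around the others. This changes the sign of $r_j$ and of no other $r_l$.

Subtracting the two identities gives $b_j\big(G(r_j(t))-G(-r_j(t))\big)=0$ on the interval. Since $r_j$ is nonconstant and $G$ is not even, $b_j=0$. ∎

**Lemma 4.** *Let $\Pi$ be a plane with unit normal $\nu$.*

*(1) If $\Pi$ is not a mirror, then $f$ does not vanish identically on any nonempty open subset of $\Pi$.*

*(2) If $\Pi$ is a mirror, then $f=0$ on $\Pi$, but $\partial_\nu f$ does not vanish identically on any nonempty open subset of $\Pi$.*

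*Proof.* Choose coordinates with $\Pi=\mathbb R^2\times\{0\}$ and $\nu=(0,0,1)$. Write $x_j=(a_j,h_j)$ and $r_j=\sqrt{|w-a_j|^2+h_j^2}$.

Two antennas have the same pair $(a_j,|h_j|)$ exactly when they are reflections of each other. Group the terms of $f(w,0)=\sum_j g(r_j)\delta_j$ accordingly. The function $g$ is not even. By Lemma 3, applied to each coordinate, $f$ vanishes on an open subset of $\Pi$ exactly when the $\delta_j$ in each group sum to zero. This says precisely that $\Pi$ is a mirror, and in that case $f$ vanishes on all of $\Pi$.

If $\Pi$ is a mirror, then
$$
\partial_\nu f(w,0)=-2\sum_{j\text{ active},\ h_j>0}h_j\,\frac{g'(r_j)}{r_j}\,\delta_j .
$$
The sum is nonempty. The function $g'(r)/r$ has a pole of order $1$ or $3$ at $0$, so it is not even. Lemma 3 gives the last claim. ∎

### 5.2 Generic arrays

The next lemma is a version of the generic-witness principle of Sontag [8] and of Amir, Gortler, Avni, Ravina and Dym [9]. We include a proof.

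**Lemma 5.** *Let $\mathcal M$ be a smooth manifold of dimension $D$, and let $\Omega\subset\mathcal M\times\mathbb R^e$ be open. Let $F:\Omega\to\mathbb R^k$ be smooth. Suppose that for each $\zeta\in\mathcal M$, the function $F(\zeta,\cdot)$ is real-analytic and does not vanish identically on any nonempty open set. Then for almost every $(p_1,\dots,p_{D+1})$, there is no $\zeta$ such that $(\zeta,p_m)\in\Omega$ and $F(\zeta,p_m)=0$ for all $m$.*

*Proof.* At any zero $(\zeta,p)$ of $F$, some $p$-derivative of some component is nonzero. Take one of lowest order and remove one differentiation. This gives a function $G$ with $G(\zeta,p)=0$ and $\nabla_pG(\zeta,p)\ne0$. It belongs to the countable family of $p$-derivatives of components of $F$.

Fix $G_1,\dots,G_{D+1}$ in this family. Consider the set of $(\zeta,p_1,\dots,p_{D+1})$ such that, for all $m$,
$$G_m(\zeta,p_m)=0\qquad\text{and}\qquad\nabla_pG_m(\zeta,p_m)\ne0.$$
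The $D+1$ equations have independent differentials, because $p_m$ occurs only in the $m$th equation. So this set is a manifold of dimension
$$D+e(D+1)-(D+1)=e(D+1)-1.$$
Its projection to $\mathbb R^{e(D+1)}$ has measure zero. Countably many such projections cover all the exceptional tuples. ∎

Let $n\ge7$. We apply Lemma 5 three times, with $\zeta$ a rigid motion of $\mathbb R^3$. We split $f$ into real and imaginary parts, and we exclude from $\Omega$ the pairs for which $\zeta(p)$ is an active antenna.

**(G1)** *For almost every planar array and every rigid placement of it, $\Phi=0$ only if the plane of the array is a mirror.*

Take $\mathcal M$ to be the set of rigid motions that do not map $\mathbb R^2\times\{0\}$ to a mirror. This set is open, so $D=6$. Take $F(\zeta,p)=f(\zeta(p))$ and use Lemma 4(1).

**(G2)** *For almost every planar array and every placement of it in a mirror $\Pi$, the derivative $\partial_\nu f$ is nonzero at three non-collinear antennas.*

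Take $\mathcal M$ to be the set of rigid motions that map $\mathbb R^2\times\{0\}$ onto $\Pi$, so $D=3$. Take $F(\zeta,p)=\partial_\nu f(\zeta(p))$ and use Lemma 4(2). Apply Lemma 5 to every set of four antennas and every mirror. It follows that $\partial_\nu f$ vanishes at no more than three antennas in any placement. At least four antennas remain, and in almost every array no three are collinear.

**(G3)** *For almost every array in $\mathbb R^3$, no rigid placement has $\Phi=0$.*

Take all rigid motions, $e=3$ and $F(\zeta,p)=f(\zeta(p))$. Every nonempty open subset of $\mathbb R^3$ meets a plane that is not a mirror, so Lemma 4(1) gives the hypothesis of Lemma 5.

These three properties concern all placements. They are therefore unaffected by recentring the array, and they hold for all admissible $R$ at once.

The space of pairs $(y_0,U)$ is compact, and $\Phi$ is continuous on it. If $\Phi$ has no zero, then $P_{\rm ex}(\rho)\le e^{-\rho\min\Phi/4}$. Thus (G3) proves part (c), and (G1) proves the case of part (b) with no mirror.

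### 5.3 Expansion near a mirror

Let the array lie in $\mathbb R^2\times\{0\}$, and let $\Pi=\{y:y\cdot\nu=b\}$ be a mirror. It contains the midpoint of two transmit antennas, so $|b|<R$.

Put $t=y_0\cdot\nu-b$. Let $u\in\mathbb R^2$ be the projection of $v=U^{\mathsf T}\nu$ onto $\mathbb R^2\times\{0\}$. The signed distance from $y_m$ to $\Pi$ is exactly $t+u\cdot p_m$. The plane of the placed array equals $\Pi$ exactly when $\xi:=(t,u)=0$.

The variable $t$ is uniform on an interval of length $2R$ with $0$ in its interior. It is independent of $u$, which has density (4). So $\xi$ has a continuous density near $0$, with value $1/(4\pi R)$ at $0$.

We complete $\xi$ to a coordinate system as follows. For $v$ near $(0,0,\pm1)$, choose a rotation $U_0(v)$, depending smoothly on $v$, that takes $v$ to $\nu$. Then $U$ is $U_0(v)$ followed by a rotation about $\nu$ through some angle $\chi$. Let $\omega$ consist of $\chi$, the sign of $v_3$, and the azimuth of $y_0$ about $\nu$.

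By rotational invariance, $\omega$ is uniform on a union of two 2-tori and is independent of $\xi$. At $\xi=0$ it parametrises the placements of the array in $\Pi$ with $|y_0|=R$. Write $y_m(\omega)$ for the antenna positions in that placement.

The function $f$ is smooth near $\Pi$ and vanishes on $\Pi$. Hence, uniformly in $\omega$,
$$
f(y_m)=(t+u\cdot p_m)\big(\partial_\nu f(y_m(\omega))+O(|\xi|)\big).
$$
Summing the squared norms gives
$$
\Phi=\xi^{\mathsf T}M_\Pi(\omega)\,\xi+O(|\xi|^3), \tag{6}
$$
where $M_\Pi(\omega)$ is the $3\times3$ matrix
$$
M_\Pi(\omega)=\sum_{m=1}^n\|\partial_\nu f(y_m(\omega))\|^2\binom{1}{p_m}\binom{1}{p_m}^{\mathsf T}. \tag{7}
$$

**Part (a).** Equation (6) holds for every planar array, and it gives $\Phi=O(|\xi|^2)$. Hence for a small constant $c_0>0$ and all $\rho\ge1$, the event $|\xi|\le c_0\rho^{-1/2}$ forces $\rho\Phi/2\le1$. This event has probability at least a positive constant times $\rho^{-3/2}$. On it, the conditional error probability is at least $Q(1)$. This proves (a).

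**Part (b), with a mirror.** Assume (G1) and (G2). By (G1), the zero set of $\Phi$ is the disjoint union, over the mirrors, of the compact sets $\{\xi=0\}$. Outside any neighbourhood of these sets, $\Phi$ is bounded away from $0$.

By (G2), each $M_\Pi(\omega)$ is positive definite. By compactness this holds uniformly in $\omega$.

For each $\omega$, equation (6) therefore places the event $\{\Phi\le\varepsilon^2\}$ between two ellipsoids in $\xi$. Both have volume
$$(1+o(1))\,\tfrac{4\pi}3\,\varepsilon^3\big(\det M_\Pi(\omega)\big)^{-1/2},$$
uniformly in $\omega$. Multiply by the density $1/(4\pi R)$, average over $\omega$, and sum over the mirrors:
$$
\Pr(\Phi\le\varepsilon^2)\sim\frac{\varepsilon^3}{3R}\sum_{\Pi}\mathbb E_\omega\big[(\det M_\Pi(\omega))^{-1/2}\big].
$$
Lemma 1, with $W=\Phi/2$, $a=0$, $b=1$, $\gamma=\frac32$ and $j=0$, now gives $P_{\rm ex}(\rho)\sim C\rho^{-3/2}$, where
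$$
C=\frac{4}{3\sqrt\pi\,R}\sum_{\Pi\text{ mirror}}\mathbb E_\omega\big[(\det M_\Pi(\omega))^{-1/2}\big]. \tag{8}
$$
This completes the proof of Theorem 3. ∎

## 6. Scope

Theorems 1 and 2 are statements in the model of [1], whereas Theorem 3 uses exact distances. The two models need not agree as $\rho\to\infty$, because small approximation errors eventually matter. For example, the logarithm in Theorem 1(iv) is absent from Theorem 3(b). The ceiling of $3/2$ on the diversity order of spatial multiplexing with a planar receiver holds in both.

The exponential rates in Theorem 3 are proved positive but are not estimated, and they may be small. I do not claim that the threshold of seven antennas is optimal.
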